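\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathbf{L}}

\title{A short proof of a Rosenthal-type maximal inequality\\ for stationary sequences, with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Rosenthal-type inequality of Merlev\`ede and Peligrad [\textit{Ann. Probab.} \textbf{41} (2013) 914--960] for the maximum of partial sums of an adapted stationary sequence. The sums are stopped when they first exceed a level, the square of the remaining sum is expanded over dyadic blocks, and the result is integrated over all levels. The argument is the same for every $p>2$, and it uses neither induction nor any martingale inequality. It also shows that the exponent $\min(1,1/(p-2))$ in the original statement can be replaced by $1$, which is best possible.
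\end{abstract}

\section{Introduction}

The inequality of \citet{Ros70} controls the moments of a sum of independent random variables by two terms, one reflecting the size of the summands and the other the variance of the sum. Its maximal form states that if $X_1,\dots,X_n$ are independent, centered and in $\LL^p$, $p\ge2$, then the sums $S_k=X_1+\dots+X_k$ satisfy
\[
\E\Bigl(\max_{1\le k\le n}|S_k|^p\Bigr)\ll\sum_{k=1}^n\E(|X_k|^p)+\bigl(\E(S_n^2)\bigr)^{p/2}.
\]
Here and below, $a\ll b$ stands for $a\le Cb$, where $C$ is a function of $p$ alone, or of $p$ and $\delta$ in statements involving a parameter $\delta$.

Analogous bounds are known for martingales [\citet{Bur73}] and for mixing sequences [see, e.g., \citet{Sha95}]. We are concerned with stationary sequences whose dependence is measured by conditional expectations of partial sums. In this setting, Burkholder-type maximal inequalities are due to \citet{PU05} and \citet{PUW07}, and a Rosenthal-type bound for $2<p\le3$ is due to \citet{Rio09}. The framework is the following.

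\begin{notation}\label{not}
We work on a probability space $(\Omega,\mathcal A,\mathbf P)$ with an invertible, bimeasurable, measure-preserving map $T$. Given a $\sigma$-algebra $\F_0\subseteq\mathcal A$ with $\F_0\subseteq T^{-1}(\F_0)$ and a real $\F_0$-measurable variable $X_0$, put $\F_k=T^{-k}(\F_0)$ and $X_k=X_0\circ T^k$. We call $(X_k)_{k\in\mathbb Z}$ an \emph{adapted stationary sequence}. We write $\E_k=\E(\,\cdot\,|\F_k)$, $\|\cdot\|_p$ for the norm of $\LL^p$, $S_0=0$ and $S_k=X_1+\dots+X_k$.
\end{notation}

The main result of \citet{MP13}, their Theorem 6, is that for every $p>2$ and $n\ge1$,
\begin{equation}\label{MP}
\begin{split}
\E\Bigl(\max_{1\le k\le n}|S_k|^p\Bigr)\ll n\,\E(|X_1|^p)
&+cn\Biggl(\sum_{k=1}^n\frac{\|\E_0(S_k)\|_p}{k^{1+1/p}}\Biggr)^p\\
&+n\Biggl(\sum_{k=1}^n\frac{\|\E_0(S_k^2)\|_{p/2}^{\delta}}{k^{1+2\delta/p}}\Biggr)^{p/(2\delta)},
\end{split}
\end{equation}
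where $\delta=\min(1,1/(p-2))$ and $c=1$; for $p\ge4$ one may take $c=0$. Their proof derives a recurrence for $\|S_{2^r}\|_p$, with a different bound on $|x+y|^p$ in each of the ranges $2<p\le3$, $3<p<4$ and $p\ge4$, and with an interpolation lemma for mixed moments. The recurrence is solved, the estimate is extended to all $n$, and the maximum is then recovered from a separate inequality based on Doob's theorem. \citet{DMP13} extended the result to nonadapted sequences, with the same $\delta$. We are not aware of an essentially different proof.

We shall estimate the maximum $M=\max_{k\le n}|S_k|$ directly, expanding nothing but a square. The idea is that $|S_n|$ cannot be close to all the levels $x\in(0,M)$ at once. On the other hand, its distance to such a level is at most one jump plus the sum that remains after the level is first exceeded. The conditional second moment of this remaining sum is easily bounded by splitting it into dyadic blocks. In this way we obtain \eqref{MP} for every $\delta\in(0,1]$, with $c=0$ whenever $\delta\le1/2$.

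The ingredients have precedents. The dyadic blocks are those used by \citet{MP13} for their Proposition 2, and the passage from dyadic to full series is their Lemma 37(1), in the line of \citet{PU05}. The principle that conditional bounds on $S_n-S_k$ control the moments of the maximum goes back to \citet{FS72}, \citet{Gar73} and \citet{Str73}. For recent forms, see \citet{Le22} and Proposition 3.2 of \citet{BDG22}. Steps 2 and 3 below are a quadratic version of this principle. What appears to be new is its use for \eqref{MP}, with a dominating variable that is allowed to contain $M$ itself. None of these results is assumed in what follows.

Section \ref{secmax} contains the whole probabilistic argument, in the form of a maximal inequality that does not require stationarity. In Section \ref{secros} we deduce \eqref{MP}. Section \ref{secmart}, which is not needed for that purpose, treats martingales and shows that $\delta$ cannot exceed $1$. An elementary lemma on series is proved in the Appendix.

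\section{A maximal inequality for adapted sequences}\label{secmax}

In this section $X_1,\dots,X_n$ are real random variables adapted to an arbitrary nondecreasing filtration $(\F_k)_{0\le k\le n}$, and $\E_k$ and $S_k$ keep their meaning. Let $r$ be the integer such that $2^r\le n<2^{r+1}$. For $0\le j\le r$, lay blocks of length $2^j$ end to end, going backward from $n$. Their left endpoints form the set
\[
D_j=\{n-i2^j:\ i\in\mathbb N,\ 1\le i\le n2^{-j}\}.
\]
Put $M=\max_{1\le k\le n}|S_k|$, $X^*=\max_{1\le k\le n}|X_k|$ and
\[
U=\sum_{j=0}^r\max_{t\in D_j}\bigl|\E_t(S_{t+2^j}-S_t)\bigr|,\qquad
V=\sum_{j=0}^r\max_{t\in D_j}\E_t\bigl((S_{t+2^j}-S_t)^2\bigr).
\]

\begin{proposition}\label{propmax}
Let $p>2$ and $K=2p(p-1)^2/(p-2)$. If $X_1,\dots,X_n$ belong to $\LL^p$, then
\[
\|M\|_p\le K^{1/2}\bigl(\|X^*\|_p+\|V\|_{p/2}^{1/2}\bigr)+4K\|U\|_p .
\]
\end{proposition}

\begin{proof}
Set $W=V+4MU$. Notice that $M,U\in\LL^p$ and $V,W\in\LL^{p/2}$.

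\smallskip
\emph{Step 1: the remaining sum.} We claim that
\begin{equation}\label{rest}
\E_k\bigl((S_n-S_k)^2\bigr)\le\E_k(W)\qquad\text{for }0\le k\le n .
\end{equation}
For $k<n$, write $n-k=2^{j_1}+\dots+2^{j_m}$ with $0\le j_1<\dots<j_m\le r$. Let $t_1=k$, $t_{i+1}=t_i+2^{j_i}$ and $\Delta_i=S_{t_{i+1}}-S_{t_i}$. Since $n-t_i=2^{j_i}+\dots+2^{j_m}$ is a multiple of $2^{j_i}$, we have $t_i\in D_{j_i}$. Expanding the square and conditioning the $i$th term on $\F_{t_i}\supseteq\F_k$ gives
\[
\E_k\bigl((S_n-S_k)^2\bigr)
=\E_k\Biggl(\sum_{i=1}^m\Bigl(\E_{t_i}(\Delta_i^2)+2(S_{t_i}-S_k)\,\E_{t_i}(\Delta_i)\Bigr)\Biggr).
\]
The $j_i$ are distinct and $|S_{t_i}-S_k|\le2M$, so the inner sum is at most $V+4MU$. This proves \eqref{rest}, the case $k=n$ being trivial.

\smallskip
\emph{Step 2: first passage above a level.} Fix $x>0$. The events
\[
A_k=\Bigl\{\max_{0\le i<k}|S_i|\le x<|S_k|\Bigr\}\in\F_k,\qquad 1\le k\le n,
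\]
partition $\{M>x\}$. On $A_k$ we have $0<|S_k|-x\le X^*$, and therefore
\[
(|S_n|-x)^2\le2(S_n-S_k)^2+2(X^*)^2 .
\]
Taking the expectation over $A_k$, applying \eqref{rest} and summing over $k$, we get
\begin{equation}\label{level}
\E\bigl((|S_n|-x)^2\,\mathbf 1_{M>x}\bigr)\le2\,\E\bigl((W+(X^*)^2)\,\mathbf 1_{M>x}\bigr).
\end{equation}

\emph{Step 3: integration over the levels.} Computing the integral and completing the square shows that
\[
\int_0^M(|S_n|-x)^2\,(p-2)x^{p-3}\,dx
=M^{p-2}\Bigl(|S_n|-\frac{p-2}{p-1}M\Bigr)^2+\frac{p-2}{p(p-1)^2}\,M^p
\ge\frac2K\,M^p .
\]
So if we integrate \eqref{level} against $(p-2)x^{p-3}\,dx$ on $(0,\infty)$, the theorem of Tonelli and then H\"older's inequality yield
\[
\E(M^p)\le K\,\E\bigl((W+(X^*)^2)M^{p-2}\bigr)\le K\,\|W+(X^*)^2\|_{p/2}\,\|M\|_p^{p-2}.
\]
As $\|M\|_p<\infty$ and $\|MU\|_{p/2}\le\|M\|_p\|U\|_p$, it follows that
\[
\|M\|_p^2\le K\bigl(\|X^*\|_p^2+\|V\|_{p/2}\bigr)+4K\|U\|_p\|M\|_p .
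\]
For nonnegative numbers, $y^2\le a+by$ implies $y\le\sqrt a+b$. The proposition follows.
\end{proof}

\section{Moment inequalities under projective conditions}

\subsection{The Rosenthal-type inequality for stationary sequences}\label{secros}

\begin{theorem}\label{main}
Let $p>2$ and $0<\delta\le1$, and let $(X_k)_{k\in\mathbb Z}$ be an adapted stationary sequence with $X_0\in\LL^p$. Then \eqref{MP} holds for every $n\ge1$ with $c=1$. If $\delta\le1/2$, it holds with $c=0$.
\end{theorem}

The value $\delta=\min(1,1/(p-2))$ depends only on $p$, and it is at most $1/2$ exactly when $p\ge4$. Hence Theorem \ref{main} contains Theorem 6 of \citet{MP13} in full.

\begin{remark}
In their Section 3.1, Merlev\`ede and Peligrad also reach $\delta=1$ for even integers $p\ge4$, and $\delta=1/2$ with $c=0$ for real $p\ge4$, at the price of extra terms in which $S_k$ or $S_k^2$ is conditioned on the future. Theorem \ref{main} shows that these terms can be dropped, and that $p$ can be any real number larger than $2$.
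\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a_k=\|\E_0(S_k)\|_p$, $b_k=\|\E_0(S_k^2)\|_{p/2}$ and $y_j=2^{-j/p}b_{2^j}^{1/2}$. For $q\ge1$, the maximum of $N$ nonnegative variables with the same law has $\LL^q$-norm at most $N^{1/q}$ times their common norm. The set $D_j$ has at most $n2^{-j}$ elements. Hence, by stationarity,
\[
\|X^*\|_p\le n^{1/p}\|X_1\|_p,\qquad
\|U\|_p\le n^{1/p}\sum_{j=0}^r2^{-j/p}a_{2^j},\qquad
\|V\|_{p/2}\le n^{2/p}\sum_{j=0}^ry_j^2 ,
\]
and Proposition \ref{propmax} gives
\begin{equation}\label{dyadic}
n^{-1/p}\|M\|_p\ll\|X_1\|_p+\sum_{j=0}^r2^{-j/p}a_{2^j}+\Biggl(\sum_{j=0}^ry_j^2\Biggr)^{1/2}.
\end{equation}
Recall that $(\sum_jy_j^s)^{1/s}$ is nonincreasing in $s>0$. Since $2\delta\le2$, the last term of \eqref{dyadic} is at most $(\sum_jy_j^{2\delta})^{1/(2\delta)}$. If $2\delta\le1$, the same bound holds for the middle term, because $2^{-j/p}a_{2^j}\le y_j$ by Jensen's inequality.

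It remains to pass to full series. Write $S_{k+l}=S_k+S_l\circ T^k$. Since $\E_0=\E_0\E_k$ and $\E_0$ is a contraction on $\LL^p$ and on $\LL^{p/2}$, stationarity gives $a_{k+l}\le a_k+a_l$ and $b_{k+l}\le2(b_k+b_l)$. The latter implies $b_{k+l}^\delta\le2(b_k^\delta+b_l^\delta)$. By Lemma \ref{series},
\[
\sum_{j=0}^r2^{-j/p}a_{2^j}\le8\sum_{k=1}^n\frac{a_k}{k^{1+1/p}},\qquad
\sum_{j=0}^ry_j^{2\delta}=\sum_{j=0}^r2^{-2j\delta/p}\,b_{2^j}^\delta\le8\sum_{k=1}^n\frac{b_k^\delta}{k^{1+2\delta/p}} .
\]
Inserting these bounds in \eqref{dyadic} and taking $p$th powers proves both assertions.
\end{proof}

\subsection{Martingales and the optimality of the exponent}\label{secmart}

For martingale differences $\E_0(S_k)=0$, so the middle term of \eqref{MP} vanishes. In this case \citet{MP13}, Section 3.3.1, used decoupling to obtain $\delta=2/(p-2)$ for even integers $p\ge4$. That result is also a special case of Theorem \ref{main}. Taking $\delta=1$, and using $\E(S_k^2)=k\E(X_1^2)$ and $\sum_{k\le n}k^{-2/p}\ll n^{1-2/p}$, we get the following bound.

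\begin{corollary}
Let $p>2$, and let $(X_k)_{k\in\mathbb Z}$ be an adapted stationary sequence with $X_0\in\LL^p$ and $\E_0(X_1)=0$. For every $n\ge1$,
\[
\E\Bigl(\max_{1\le k\le n}|S_k|^p\Bigr)\ll n\,\E(|X_1|^p)+\bigl(\E(S_n^2)\bigr)^{p/2}
+n\Biggl(\sum_{k=1}^n\frac{\|\E_0(S_k^2)-\E(S_k^2)\|_{p/2}}{k^{1+2/p}}\Biggr)^{p/2}.
\]
\end{corollary}

No further improvement of the exponent is possible, even for martingales.

\begin{proposition}
Let $p>2$ and $\delta>1$. There is no constant for which \eqref{MP} holds for all $n$ and all bounded stationary martingale difference sequences.
\end{proposition}

\begin{proof}
Let $q=p/2$ and fix $n\ge2$. On the canonical product space, take two independent i.i.d.\ sequences: Bernoulli variables $(\xi_i)_{i\in\mathbb Z}$ with mean $\varepsilon$, and symmetric signs $(\eta_i)_{i\in\mathbb Z}$. With $\F_k=\sigma(\xi_i,\eta_i:i\le k)$, define the martingale differences
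\[
X_k=\eta_kY_k^{1/2},\qquad\text{where }Y_k=\sum_{i=1}^n\frac{\xi_{k+1-i}}{i}.
\]
For $1\le m\le n$, the coefficient of $\xi_{n+1-m}$ in $Y_1+\dots+Y_n$ is $\sum_{i\le m}1/i\ge\log m$. Jensen's inequality conditionally on $(\xi_i)$ and the superadditivity of $x\mapsto x^q$ on $[0,\infty)$ give
\begin{equation}\label{lower}
\E(|S_n|^p)\ge\E\bigl((Y_1+\dots+Y_n)^q\bigr)\ge\varepsilon\sum_{m=1}^n(\log m)^q .
\end{equation}

To estimate the right-hand side of \eqref{MP}, let $\varepsilon\to0$ with $n$ fixed. For finitely many fixed $c_m\ge0$, one has $\E((\sum_mc_m\xi_m)^q)=\varepsilon\sum_mc_m^q+O(\varepsilon^2)$. In particular, $\varepsilon^{-1}\E(|X_1|^p)\to\sum_{i\le n}i^{-q}\ll1$. Next, for $1\le k\le n$,
\[
0\le\E_0(S_k^2)=\E_0(Y_1+\dots+Y_k)\le\sum_{m=1}^n\log(1+k/m)\,\xi_{1-m}+\varepsilon n^2,
\]
because the coefficient of $\xi_{1-m}$ is at most $\sum_{l=1}^k1/(l+m)\le\log(1+k/m)$. Since $q>1$, it follows that
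\[
\limsup_{\varepsilon\to0}\varepsilon^{-1}\|\E_0(S_k^2)\|_q^q\le\sum_{m\ge1}\log^q(1+k/m)\le k\int_0^\infty\log^q(1+1/u)\,du\ll k .
\]
If \eqref{MP} held, dividing by $\varepsilon$ and using \eqref{lower} would thus give
\[
\sum_{m=1}^n(\log m)^q\ll n+n\Biggl(\sum_{k=1}^n\frac1k\Biggr)^{q/\delta}\ll n(\log n)^{q/\delta}.
\]
The left-hand side is asymptotic to $n(\log n)^q$, so this fails for large $n$.
\end{proof}

\section*{Appendix}

The following lemma and its proof are a form of Lemma 37(1) of \citet{MP13}. We include them to keep the paper self-contained.

\begin{lemma}\label{series}
Let $(v_k)_{k\ge0}$ be nonnegative numbers with $v_0=0$ and $v_{k+l}\le2(v_k+v_l)$ for all $k,l\ge0$. If $\alpha\ge0$ and $2^r\le n$, then
\[
\sum_{j=0}^r2^{-j\alpha}v_{2^j}\le8\sum_{k=1}^n\frac{v_k}{k^{1+\alpha}} .
\]
\end{lemma}

\begin{proof}
Summing $v_m\le2(v_k+v_{m-k})$ over $1\le k\le m$ gives $mv_m\le4\sum_{k=1}^mv_k$. Apply this with $m=2^j$ and exchange the sums:
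\[
\sum_{j=0}^r2^{-j\alpha}v_{2^j}\le4\sum_{k=1}^nv_k\sum_{j:\,2^j\ge k}2^{-j(1+\alpha)}\le8\sum_{k=1}^n\frac{v_k}{k^{1+\alpha}}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Burkholder(1973)]{Bur73}
\textsc{Burkholder, D. L.} (1973). Distribution function inequalities for martingales. \textit{Ann. Probab.} \textbf{1} 19--42.

\bibitem[Butkovsky, Dareiotis and Gerencs\'er(2022)]{BDG22}
\textsc{Butkovsky, O., Dareiotis, K.} and \textsc{Gerencs\'er, M.} (2022). Strong rate of convergence of the Euler scheme for SDEs with irregular drift driven by L\'evy noise. arXiv:2204.12926.

\bibitem[Dedecker, Merlev\`ede and P\`ene(2013)]{DMP13}
\textsc{Dedecker, J., Merlev\`ede, F.} and \textsc{P\`ene, F.} (2013). Empirical central limit theorems for ergodic automorphisms of the torus. \textit{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{10} 731--766. arXiv:1210.3546.

\bibitem[Fefferman and Stein(1972)]{FS72}
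\textsc{Fefferman, C.} and \textsc{Stein, E. M.} (1972). $H^p$ spaces of several variables. \textit{Acta Math.} \textbf{129} 137--193.

\bibitem[Garsia(1973)]{Gar73}
\textsc{Garsia, A. M.} (1973). \textit{Martingale Inequalities: Seminar Notes on Recent Progress}. Benjamin, Reading, MA.

\bibitem[L\^e(2022)]{Le22}
\textsc{L\^e, K.} (2022). Quantitative John--Nirenberg inequality for stochastic processes of bounded mean oscillation. arXiv:2210.15736.

\bibitem[Merlev\`ede and Peligrad(2013)]{MP13}
\textsc{Merlev\`ede, F.} and \textsc{Peligrad, M.} (2013). Rosenthal-type inequalities for the maximum of partial sums of stationary processes and examples. \textit{Ann. Probab.} \textbf{41} 914--960. arXiv:1103.3242.

\bibitem[Peligrad and Utev(2005)]{PU05}
\textsc{Peligrad, M.} and \textsc{Utev, S.} (2005). A new maximal inequality and invariance principle for stationary sequences. \textit{Ann. Probab.} \textbf{33} 798--815.

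\bibitem[Peligrad, Utev and Wu(2007)]{PUW07}
\textsc{Peligrad, M., Utev, S.} and \textsc{Wu, W. B.} (2007). A maximal $\mathbb L_p$-inequality for stationary sequences and its applications. \textit{Proc. Amer. Math. Soc.} \textbf{135} 541--550.

\bibitem[Rio(2009)]{Rio09}
\textsc{Rio, E.} (2009). Moment inequalities for sums of dependent random variables under projective conditions. \textit{J. Theoret. Probab.} \textbf{22} 146--163.

\bibitem[Rosenthal(1970)]{Ros70}
\textsc{Rosenthal, H. P.} (1970). On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables. \textit{Israel J. Math.} \textbf{8} 273--303.

\bibitem[Shao(1995)]{Sha95}
\textsc{Shao, Q.-M.} (1995). Maximal inequalities for partial sums of $\rho$-mixing sequences. \textit{Ann. Probab.} \textbf{23} 948--965.

\bibitem[Stroock(1973)]{Str73}
\textsc{Stroock, D. W.} (1973). Applications of Fefferman--Stein type interpolation to probability theory and analysis. \textit{Comm. Pure Appl. Math.} \textbf{26} 477--495.

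\end{thebibliography}

\end{document}
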